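\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{introone}{Theorem~\ref{th:kan}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Ainf}{\ensuremath{A_\infty}}
\newcommand{\ombas}{\ensuremath{\Omega BAs}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\T}{\overline{T}}
\newcommand{\bD}{\pmb{\Delta}}
\newcommand{\bL}{\pmb{\Lambda}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\heading}[1]{\medskip\noindent\textit{\textbf{#1.}}\ }

\begin{document}

\title[Higher morphisms and the Kan property]{Higher morphisms between \Ainf-algebras:\\ a short proof of the Kan property}
\author{Claude}
\date{Autonomous unpublished manuscript}

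\begin{abstract}
Mazuir showed that the higher morphisms between two \Ainf-algebras form a Kan complex. We give a short proof of this theorem, which uses only the universal property of the tensor coalgebra and the identity $d^2=0$. It holds over every commutative ring and classifies the fillers of all horns, inner and outer. We then recover the simplicial homotopy groups of this Kan complex, and prove Mazuir's conjecture on higher morphisms between \ombas-algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\heading{Summary and results of Mazuir's article}
An \Ainf-algebra $A$ is encoded by its bar construction, the dg-coalgebra $\T(sA)$. Writing $\bD^n$ for the dg-coalgebra of normalized chains on the $n$-simplex, Mazuir~\cite{Maz} calls \emph{$n$-morphism} from $A$ to $B$ a morphism of dg-coalgebras
\[ \bD^n\otimes\T(sA)\longrightarrow\T(sB) \ . \]
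One recovers \Ainf-morphisms for $n=0$ and \Ainf-homotopies for $n=1$. The main theorem on these objects \cite[Theorem~1]{Maz}, stated over $\mathbb Z$, is that they form a Kan complex $\HOM_{\Ainf}(A,B)_\bullet$. This is the theorem that we reprove. The constructions in Morse theory of \cite[Part~3]{Maz} are not discussed here.

\heading{Earlier proofs}
We know of three routes to the Kan property.

The proof in \cite{Maz} shows that $\bD^\bullet\otimes\T(sA)$ is a cosimplicial resolution in the Reedy model structure~\cite{Hir}. It relies on Lef\`evre-Hasegawa's model category of cocomplete dg-coalgebras and on the description of its fibrant objects~\cite{LH}, both established over a field. Inner horns are also filled in \cite[Part~2, \S2.3]{Maz} by a direct computation, in which eight families of signed terms are matched.

The other two routes require one to first identify $\HOM_{\Ainf}(A,B)_\bullet$ with the Maurer--Cartan simplicial set of a complete convolution algebra. De Kleijn and Wierstra \cite{dKW1}, \cite[Theorem~5.1]{dKW2} prove that Maurer--Cartan simplicial sets are Kan complexes following Getzler~\cite{Get}: an approximate filler is corrected repeatedly by means of a contraction of the simplex, and the limit is shown to solve the Maurer--Cartan equation. Robert-Nicoud and Vallette \cite[Lemma~5.1]{RNV}, working with $L_\infty$-algebras, construct instead the complete quasi-free algebra representing $n$-simplices. They show by a non-linear change of generators that it is obtained from the algebra of the horn by freely adding an element and its differential. See \cite{RL} for positive characteristic.

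\heading{Motivational question}
The definition of an $n$-morphism involves only two dg-coalgebras. Can horns be filled from this definition alone, with no auxiliary structure and without writing the \Ainf-equations?

\heading{Outline of the present paper and main results}
After recalling the definitions in section~\ref{s:def}, we answer this question in section~\ref{s:kan}.

\begin{introone}
Over any commutative ring, $\HOM_{\Ainf}(A,B)_\bullet$ is a Kan complex for all \Ainf-algebras $A$ and $B$. The fillers of any horn of dimension $n\geqslant1$ are in bijection with the families of degree $-n$ maps $(sA)^{\otimes m}\to sB$, $m\geqslant1$.
\end{introone}

A filler must commute with the coproducts and with the differentials. When it is defined by its operations, the first condition is automatic and the second is a system of non-linear equations. We arrange for the \emph{second} condition to be automatic. The failure of the first is then a chain map, so it vanishes on the boundary of the top cell as soon as it vanishes on the top cell. This takes care of the missing face. No model category, convolution algebra, representing object, contraction or sign computation is needed.

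Two ingredients come from earlier work. Trading the missing face for the boundary of the top cell is the idea of \cite[Lemma~5.1]{RNV}, which is the closest argument to ours. Here it becomes a linear change of basis in a complex. Extending a morphism into a cofree coalgebra along a filtration is also classical, and over a field our Lemma~\ref{l:ext} is an instance of lifting properties found in \cite[\S1.3]{LH} and \cite[\S9]{Pos}. Our contribution is to reduce the theorem to this one instance, and to check it in a few lines over any ring.

The last two sections are complements, and the proof of Theorem~\ref{th:kan} does not depend on them. In section~\ref{s:pi} we recover the homotopy groups computed in \cite[Theorem~2]{Maz}; compare \cite{MR} for the Maurer--Cartan version. In section~\ref{s:ombas} we prove \cite[Conjecture~1]{Maz}.

\section{$n$-\Ainf-morphisms}\label{s:def}

\subsection{Recollections and definitions}
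We work with graded modules over a commutative ring $R$, with the Koszul sign rule and differentials of degree $+1$. Coalgebras are coassociative and no counit is required. We write $\delta$ for every coproduct and $\delta^{(s)}:C\to C^{\otimes s}$ for its iterates, with $\delta^{(1)}=\mathrm{id}$. A coalgebra is \emph{cocomplete} if each of its elements is killed by some $\delta^{(s)}$. A \emph{dg-coalgebra} is a coalgebra with a differential for which $\delta$ is a chain map.

The tensor coalgebra $\T V=\bigoplus_{m\geqslant1}V^{\otimes m}$ has the deconcatenation coproduct, and we denote by $\pr:\T V\to V$ the projection. Its \emph{universal property} is the following. If $C$ is cocomplete, every degree $0$ map $g:C\to V$ is equal to $\pr\, G$ for a unique morphism of graded coalgebras $G:C\to\T V$, namely
\begin{equation}\label{eq:univ}
G=\sum_{s\geqslant1}g^{\otimes s}\,\delta^{(s)} \ .
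\end{equation}
Indeed, this map is a morphism because $\delta^{(p+q)}=(\delta^{(p)}\otimes\delta^{(q)})\delta$. It is the only one because the projection $\T V\to V^{\otimes s}$ is $\pr^{\otimes s}\delta^{(s)}$.

Set $(sA)^i=A^{i+1}$. An \emph{\Ainf-algebra} structure on $A$ is a differential $D_A$ making $\T(sA)$ a dg-coalgebra. It has the form $D_A=\sum\mathrm{id}^{\otimes p}\otimes b_j\otimes\mathrm{id}^{\otimes q}$ for operations $b_j:(sA)^{\otimes j}\to sA$ with $j\geqslant1$. In particular it does not increase the length of words.

\subsection{The simplicial set $\HOM_{\Ainf}(A,B)_\bullet$}
The dg-coalgebra $\bD^n$ is the free module on the faces $I=[i_0<\dots<i_r]$ of $\Delta^n$, with $|I|=-r$ and
\[ \partial I=\sum_{j=0}^r(-1)^j\partial_jI \ ,\qquad
\delta I=\sum_{j=0}^r[i_0<\dots<i_j]\otimes[i_j<\dots<i_r] \ . \]
Here $\partial_jI$ omits $i_j$, and $\partial I=0$ if $I$ is a vertex. A monotone map $\theta$ sends $I$ to $\theta(I)$ if it is injective on $I$, and to $0$ otherwise. This makes $\bD^\bullet$ a cosimplicial dg-coalgebra.

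The tensor product $\bD^n\otimes\T(sA)$ is a dg-coalgebra, with differential
\[ d(I\otimes x)=\partial I\otimes x+(-1)^{|I|}I\otimes D_Ax \ . \]
It is cocomplete, as $\delta^{(s)}$ vanishes on $\bD^n\otimes(sA)^{\otimes m}$ for $s>m$.

\begin{definition}[\cite{Maz}]
The simplicial set $\HOM_{\Ainf}(A,B)_\bullet$ has as $n$-simplices the morphisms of dg-coalgebras $\bD^n\otimes\T(sA)\to\T(sB)$.
\end{definition}

Let $n\geqslant1$ and $0\leqslant k\leqslant n$. We write $\tau=[0<\dots<n]$ for the top cell and $\sigma=\partial_k\tau$ for its $k$-th face. The \emph{horn} $\Lambda^k_n$ consists of all the faces other than $\tau$ and $\sigma$. They span a dg-subcoalgebra $\bL\subset\bD^n$.

A simplicial map $\Lambda^k_n\to\HOM_{\Ainf}(A,B)_\bullet$ is a family of higher morphisms, one for each face of the horn, which agree on common subfaces. It is therefore the same thing as a morphism of dg-coalgebras $\bL\otimes\T(sA)\to\T(sB)$. A \emph{filler} is an extension of this morphism to $\bD^n\otimes\T(sA)$, and the Kan property is the existence of a filler for every horn.

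\section{The simplicial set $\HOM_{\Ainf}(A,B)_\bullet$ is a Kan complex}\label{s:kan}

\subsection{Statements}

\begin{theorem}\label{th:kan}
Let $A$ and $B$ be \Ainf-algebras over $R$. The simplicial set $\HOM_{\Ainf}(A,B)_\bullet$ is a Kan complex. More precisely, let $n\geqslant1$ and $0\leqslant k\leqslant n$. Given a horn $\Lambda^k_n\to\HOM_{\Ainf}(A,B)_\bullet$ and arbitrary maps $\varphi_m:(sA)^{\otimes m}\to sB$ of degree $-n$ for $m\geqslant1$, there is a unique filler $F$ such that
\[ \pr\,F(\tau\otimes x)=\varphi_m(x)\qquad\text{for all $m\geqslant 1$ and $x\in(sA)^{\otimes m}$.} \]
\end{theorem}

We will obtain it by applying the following lemma once in each arity.

\begin{lemma}\label{l:ext}
Let $(L,d)$ be a cocomplete dg-coalgebra, $K\subset L$ a subcomplex and $E\subset L$ a graded submodule such that
\begin{enumerate}[label=(\roman*)]
\item $L=K\oplus E\oplus dE$, and $d$ is injective on $E$;
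\item $\delta(L)\subset K\otimes K$.
\end{enumerate}
Let $\varphi:E\to sB$ be a degree $0$ map. Then every morphism of dg-coalgebras $F:K\to\T(sB)$ has a unique extension to a morphism of dg-coalgebras $F':L\to\T(sB)$ with $\pr\,F'|_E=\varphi$.
\end{lemma}

\subsection{Proof of Lemma~\ref{l:ext}}
Let $G:L\to\T(sB)$ be the morphism of \emph{graded} coalgebras whose projection to $sB$ is $\pr\,F$ on $K$, $\varphi$ on $E$ and $0$ on $dE$. By uniqueness in the universal property, $G|_K=F$. Using (i), define a linear map $F'$ by
\[ F':=G\ \text{ on } K\oplus E \ ,\qquad F'(de):=D_B\,G(e)\ \text{ for } e\in E \ . \]
The identity $F'd=D_BF'$ holds on $K$ by assumption, on $E$ by definition, and on $dE$ because both sides vanish there. Hence $F'$ is a chain map, and so is
\[ \Theta:=\delta F'-(F'\otimes F')\delta\ :\ L\longrightarrow\T(sB)\otimes\T(sB) \ . \]
By (ii) we have $(F'\otimes F')\delta=(G\otimes G)\delta=\delta G$. Thus $\Theta=\delta(F'-G)$ vanishes on $K\oplus E$. A chain map which vanishes on $E$ vanishes on $dE$. So $\Theta=0$, and $F'$ is the required extension.

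For uniqueness, \eqref{eq:univ} and (ii) show that any such extension is equal to $\varphi+\sum_{s\geqslant2}(\pr\,F)^{\otimes s}\delta^{(s)}$ on $E$. Being a chain map, it is then determined on $dE$. \qed

\subsection{Proof of Theorem~\ref{th:kan}}
For $m\geqslant0$, set
\[ L_m:=\bL\otimes\T(sA)\ +\ \bD^n\otimes\bigoplus_{1\leqslant i\leqslant m}(sA)^{\otimes i} \ . \]
The horn is a morphism defined on $L_0$, and the union of the $L_m$ is $\bD^n\otimes\T(sA)$. Each $L_m$ is a subcomplex, since $D_A$ does not increase length.

Let $m\geqslant1$. Deconcatenation cuts a word into strictly shorter words, so $\delta(L_m)\subset L_{m-1}\otimes L_{m-1}$. Setting $E_m:=\tau\otimes(sA)^{\otimes m}$, we have
\[ L_m=L_{m-1}\oplus E_m\oplus\big(\sigma\otimes(sA)^{\otimes m}\big) \ , \]
and for $x\in(sA)^{\otimes m}$,
\[ d(\tau\otimes x)=\sum_{j=0}^n(-1)^j\partial_j\tau\otimes x+(-1)^n\tau\otimes D_Ax
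\ \equiv\ (-1)^k\sigma\otimes x\pmod{L_{m-1}\oplus E_m} \ . \]
Hence $d$ is injective on $E_m$ and $L_m=L_{m-1}\oplus E_m\oplus dE_m$. By Lemma~\ref{l:ext}, a morphism of dg-coalgebras $L_{m-1}\to\T(sB)$ extends uniquely to $L_m$ with projection $\tau\otimes x\mapsto\varphi_m(x)$ on $E_m$. Induction on $m$ gives the filler and its uniqueness. \qed

\subsection{Remark on the proof}
All the submodules used above are direct summands of graded modules, so no flatness or projectivity assumption on $A$ or $B$ is involved. The index $k$ appears only through the invertible scalar $(-1)^k$. This is why outer horns need no separate treatment.

\section{Homotopy groups}\label{s:pi}

\subsection{Statement}
Fix an \Ainf-morphism $F:\T(sA)\to\T(sB)$ and write $f=\pr\,F$. Let $\g^r$ be the module of degree $r$ maps $\T(sA)\to sB$, and let $b_s$ denote the operations of $B$. For homogeneous $\varphi,\psi\in\g$, define
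\begin{align*}
\partial_F\varphi&:=\sum_{p,q\geqslant0}b_{p+q+1}\big(f^{\otimes p}\otimes\varphi\otimes f^{\otimes q}\big)\delta^{(p+q+1)}-(-1)^{|\varphi|}\varphi D_A \ ,\\
\langle\varphi,\psi\rangle&:=\sum_{p,q,r\geqslant0}b_{p+q+r+2}\big(f^{\otimes p}\otimes\varphi\otimes f^{\otimes q}\otimes\psi\otimes f^{\otimes r}\big)\delta^{(p+q+r+2)} \ .
\end{align*}
These sums are finite on each word. In this notation, \cite[Theorem~2]{Maz} reads as follows.

\begin{theorem}\label{th:pi}
Let $n\geqslant1$ and $\pi_n:=\pi_n(\HOM_{\Ainf}(A,B)_\bullet,F)$.
\begin{enumerate}[label=(\roman*)]
\item The elements of $\pi_n$ are represented by the $\varphi\in\g^{-n}$ with $\partial_F\varphi=0$. Two of them $\varphi,\psi$ have the same class if and only if $\psi-\varphi\in\partial_F(\g^{-n-1})$.
\item If $n=1$, the loop $\varphi$ followed by the loop $\psi$ is represented by $\varphi+\psi-\langle\varphi,\psi\rangle$.
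\item If $n\geqslant2$, the group law is induced by addition.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{th:pi}}
We use the classical description of the homotopy groups of a Kan complex \cite[\S\S3--4]{May}. Write $*$ for the totally degenerate simplices at the basepoint, and call an $n$-simplex \emph{spherical} if all its faces are $*$. Elements of $\pi_n$ are classes of spherical $n$-simplices. Two of them $x,y$ have the same class if and only if some $(n+1)$-simplex has faces $(*,\dots,*,x,y)$. If an $(n+1)$-simplex has faces $(*,\dots,*,x,z,y)$, then $[z]$ is the product of $[x]$ and $[y]$. For $n=1$ this product is the loop $y$ followed by the loop $x$.

By \eqref{eq:univ}, a morphism of graded coalgebras $\Phi:\bD^n\otimes\T(sA)\to\T(sB)$ amounts to a family of components $\Phi_I:=\pr\,\Phi(I\otimes-)\in\g^{|I|}$. The map $Q=D_B\Phi-\Phi d$ satisfies $\delta Q=(Q\otimes\Phi+\Phi\otimes Q)\delta$. Every term of $\pr^{\otimes s}\delta^{(s)}Q$ thus has a factor $\pr\,Q$, so that $Q=0$ if and only if $\pr\,Q=0$. In components, $\Phi$ is an $n$-morphism if and only if, for every face $I$,
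\begin{equation}\label{eq:comp}
\sum_j(-1)^j\Phi_{\partial_jI}+(-1)^{|I|}\Phi_ID_A=\sum_{s\geqslant1}\ \sum_{I_1,\dots,I_s}b_s(\Phi_{I_1}\otimes\dots\otimes\Phi_{I_s})\delta^{(s)} \ .
\end{equation}
Here $I_1\otimes\dots\otimes I_s$ runs over the terms of $\delta^{(s)}I$, and the first sum is empty for a vertex.

The simplex $*$ has component $f$ on the vertices and $0$ on all other faces. By \eqref{eq:comp}, a spherical $n$-simplex is therefore given by its top component $\varphi\in\g^{-n}$, subject only to $\partial_F\varphi=0$.

Consider now spherical $n$-simplices $\varphi_0,\dots,\varphi_{n+1}$ and an element $h\in\g^{-n-1}$. They are the faces and the top component of an $(n+1)$-simplex if and only if \eqref{eq:comp} holds on the top cell. The terms in which exactly one $I_a$ has positive dimension contribute to $\partial_Fh$. The dimensions of the $I_a$ add up to $n+1$, and the components of dimension strictly between $0$ and $n$ vanish. A nonzero term with two or more $I_a$ of positive dimension thus requires $2n\leqslant n+1$, that is $n=1$. The equation becomes
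\begin{equation}\label{eq:top}
\partial_Fh=\varphi_0-\varphi_1+\varphi_2-\langle\varphi_2,\varphi_0\rangle\quad\text{if }n=1 \ ,\qquad
\partial_Fh=\sum_{j=0}^{n+1}(-1)^j\varphi_j\quad\text{if }n\geqslant2 \ .
\end{equation}
Taking $\varphi_0=\dots=\varphi_{n-1}=0$ proves (i). For (ii) and (iii), prescribe the faces $(0,\dots,0,\psi,\,\cdot\,,\varphi)$ and fill this horn with $h=0$ by Theorem~\ref{th:kan}. By \eqref{eq:top}, the remaining face is $\varphi+\psi-\langle\varphi,\psi\rangle$ if $n=1$, and $\varphi+\psi$ if $n\geqslant2$. \qed

\section{The simplicial sets $\HOM_{\ombas}(A,B)_\bullet$}\label{s:ombas}

\subsection{Recollections and statement}
Higher morphisms between \ombas-algebras are defined in \cite[Part~1, \S4.4]{Maz} by a cosimplicial operadic dg-bimodule $M^\bullet$ over the operad \ombas, and we take this definition as given. As a graded bimodule, $M^n$ is free on the pairs $(I,t)$, where $I$ is a face of $\Delta^n$ and $t$ is a stable gauged ribbon tree. The $n$-simplices of $\HOM_{\ombas}(A,B)_\bullet$ are the morphisms of dg-bimodules $M^n\to\mathrm{Hom}(A,B)$. We use only the following feature of the differential.

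\begin{itemize}
\item[($\star$)] If $t$ has arity $m$, then $\partial(I,t)-\sum_j(-1)^j(\partial_jI,t)$ lies in the sub-bimodule generated by the $(I,t')$ with $t'$ of arity $\leqslant m$ and the $(J,t')$ with $J\subset I$ and $t'$ of arity $<m$.
\end{itemize}

This is visible on the defining formula \cite[Part~1, \S4.4.6]{Maz}. The terms called int-collapse, gauge-vertex and above-break keep the label $I$. The below-break terms distribute the $m$ inputs among at least two gauged trees.

Conjecture~1 of \cite{Maz} predicts that $\HOM_{\ombas}(A,B)_\bullet$ is an $\infty$-category. More is true.

\begin{theorem}\label{th:ombas}
For all \ombas-algebras $A$ and $B$, the simplicial set $\HOM_{\ombas}(A,B)_\bullet$ is a Kan complex.
\end{theorem}

\subsection{Proof of Theorem~\ref{th:ombas}}
Since these morphisms are defined by generators, we use the change of generators of \cite[Lemma~5.1]{RNV}, one arity at a time. Let $M_m\subset M^n$ be generated by all the $(I,t)$ with $I$ in the horn $\Lambda^k_n$, together with the $(\tau,t)$ and $(\sigma,t)$ of arity $\leqslant m$. By ($\star$) it is stable under $\partial$. A horn is a morphism of dg-bimodules defined on $M_0$, and $M^n=\bigcup_m M_m$. It is therefore enough to extend a morphism of dg-bimodules $\mu:M_{m-1}\to\mathrm{Hom}(A,B)$ to $M_m$.

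For $t$ of arity $m$, property ($\star$) gives
\[ \partial(\tau,t)=(-1)^k(\sigma,t)+w_t \ , \]
where $w_t$ lies in the sub-bimodule generated by $M_{m-1}$ and the $(\tau,t')$ of arity $m$. Choose the values $\mu(\tau,t')$ arbitrarily in the appropriate degrees. They determine $\mu(w_t)$, and we set
\[ \mu(\sigma,t):=(-1)^k\big(\partial\mu(\tau,t)-\mu(w_t)\big) \ . \]
By freeness, this defines a morphism of graded bimodules on $M_m$. The identity $\mu\partial=\partial\mu$ holds on $M_{m-1}$ and on each $(\tau,t)$ of arity $m$. It then holds on $\partial(\tau,t)$, because $\partial^2=0$. These elements generate $M_m$, so the identity holds on all of $M_m$ by the Leibniz rule. \qed

\end{document}
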